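# At most three limit cycles near a generic quadratic center of codimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Zhao proved that the open period annulus of a quadratic center in $Q_4$ has cyclicity three. We prove that every quadratic system close to a generic $Q_4$ system has at most three limit cycles in the whole plane. For every $Q_4$ center but one, the closed period annulus and its unbounded boundary polycycle both have cyclicity exactly three. At the exceptional center the whole-plane bound fails.

## 1. Introduction

Up to affine changes and time rescaling, the centers in $Q_4$ are

$$X_\theta:\quad \dot z=-iz+4z^2+2|z|^2+2e^{2i\theta}\bar z^2,\qquad -\pi/2<\theta\le\pi/2 .$$

The center is *generic* if $\theta\ne0,\pi/2$. Let $\Omega$ be the union of the center and its period annulus, and let $\Gamma$ be the boundary of $\Omega$ in the Poincaré disc.

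The *cyclicity* of a compact subset of the disc is the least $N$ such that all sufficiently close quadratic fields have at most $N$ limit cycles in some fixed neighborhood of that set. For an open set we take the supremum over its compact subsets.

**Known results.** The center has cyclicity at most three (Bautin [1]). Żołądek [15] conjectured that the period annulus has cyclicity three, and Iliev [6, 7] proved this in the two non-generic cases. For generic centers, Gavrilov and Iliev [4] obtained the upper bound eight, and Zhao [14] obtained the upper bound five and the lower bound three. Meng and Zhao [11] proved the sharp value three.

These annulus theorems concern compact subannuli. They do not bound the cycles born from $\Gamma$, or the total born simultaneously from the center, the annulus and $\Gamma$. Such bounds are not formal consequences, since a two-saddle polycycle can produce cycles that the Melnikov function does not detect [3]. Other quadratic two-saddle polycycles are treated in [5, 10]. I know of no earlier sharp bound for $\Gamma$.

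**Theorem 1.** *Let $X=X_{\theta_0}$. All upper bounds count multiplicity.*

**(a)** *If $X$ is generic, every quadratic field sufficiently close to $X$ has at most three limit cycles in $\mathbb R^2$.*

**(b)** *If $\theta_0\ne\pi/2$, every quadratic field sufficiently close to $X$ has at most three limit cycles, of any size, around the perturbed center. Both $\overline\Omega$ and $\Gamma$ have cyclicity exactly three. Any three sets chosen, with repetition, among the center, the periodic orbits in $\Omega$ and $\Gamma$ are the limits of three coexisting hyperbolic limit cycles of quadratic fields tending to $X$.*

**(c)** *If $\theta_0=\pi/2$, then $\Omega$ has cyclicity three, but every neighborhood of $X$ contains a quadratic field with at least four limit cycles.*

Since (b) holds on a full neighborhood of $X_0$, it also gives a result on an open part of the reversible class $Q_3^R$.

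**Corollary 2.** *For all real $(a,b)$ near $(4,2)$, the period annulus at the origin of $\dot z=-iz+az^2+2|z|^2+b\bar z^2$ has cyclicity at most three. Equality holds on a nonempty open set of such $(a,b)$.*

Theorem 1 contains the main theorem of [11]. We use the description of the Melnikov functions in [4, 7, 11], but not the Wronskian inequality of [11]. We replace that inequality by a count of sign changes of Taylor coefficients, which covers all $\theta$ and also counts vanishing at both ends of the annulus.

We do not determine the cyclicity of $\Gamma$ for $\theta_0=\pi/2$, or the whole-plane count for $\theta_0=0$.

Throughout, $c$ and $K$ denote positive constants that may change from line to line.

## 2. The unperturbed system

Put $S=\sin\theta$, $C=\cos\theta$ and $p=S^2$. In the coordinates $x+iy=4(S+iC)z$, the field $X_\theta$ is

$$\dot x=y+Sx^2+Cxy,\qquad \dot y=-x-Cx^2+3Sxy+2Cy^2 .$$

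Let

$$w=1+Cx,\quad L=Sx+Cy,\quad \psi=w^2-2Sy+S^2x^2,\quad \varphi=w^3-3Syw+CS^2x^3 .$$

Then $\dot\psi=2L\psi$ and $\operatorname{div}X_\theta=5L$. The polynomial $\psi^3-\varphi^2$ is divisible by $S^2$, so

$$q=\frac{\psi^3-\varphi^2}{S^2\psi^3}=3(x^2+y^2)+\cdots$$

depends analytically on $\theta\in\mathbb R$. It is a first integral, since differentiation gives

$$dq=6\varphi\psi^{-4}(\dot x\,dy-\dot y\,dx).\tag{1}$$

The ray $\Sigma=\{t(C,-S):t>0\}\subset\{L=0\}$ is transverse to the flow, because $\dot L=-t-C^2t^2$ on it.

**Lemma 3.**

1. *The orbits of the period annulus are the level curves $q=t$, $0<t<1$, in $\Omega$. The map $q:\Sigma\to(0,1)$ is a diffeomorphism.*
2. *If $C>0$, then $\Gamma$ consists of two hyperbolic saddles at infinity, an arc of the equator, and an orbit $\gamma$. At each saddle, the eigenvalue along the equator is $-2$ times the other eigenvalue. The ray $\Sigma$ ends at an interior point of the arc, and $s=\sqrt{1-q}$ is an analytic coordinate on $\Sigma$ there.*
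3. *If $C>0$, then $\inf_\Omega w>0$, and the center is the only singular point in $w>0$. If also $S\neq0$, there is exactly one other finite singular point, a node with distinct nonzero eigenvalues.*

*Proof.* Let $C>0$ and $\eta=CL$. After a constant time rescaling,

$$\dot w=w\eta+S(1-w),\qquad \dot\eta=w-w^2+S\eta+2\eta^2.\tag{2}$$

The center is $(1,0)$, and $\Sigma=\{w>1,\eta=0\}$. We have

$$\Psi:=C^2\psi=w^2-2S\eta-S^2,\qquad \Phi:=C^2\varphi=w^3-3Sw\eta-S^2,$$

$$1-q=C^2\Psi^{-3}\big[3w^4-2w^3+(3w\eta+S)^2-3w^2(2\eta+S)^2+S(2\eta+S)^3\big].$$

If $S=0$, the only other singular point is $(0,0)$. If $S\ne0$, the other singular points satisfy $\eta=S(w-1)/w$ and $w^3-3S^2w+2S^2=0$. This cubic has exactly one real root, which is negative. At the corresponding point $L\ne0$, so $\psi=0$, while $d\psi\ne0$. Thus $2L$ is an eigenvalue of $X_\theta$ there, and the other is $3L$.

In the chart $\zeta=1/w$, $u=\eta/w$, multiplying the field by $\zeta$ gives

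$$\zeta'=\zeta(-u+S\zeta-S\zeta^2),\qquad u'=u^2-1+\zeta+Su\zeta(2-\zeta).$$

The points $(0,\pm1)$ are saddles with the stated eigenvalues. Also $1-q=3C^2\zeta^2(1-u^2+O(\zeta))$, which proves the assertion about $s$.

Define the curve $\gamma$ by

$$w=\frac{2(1-St^3)}{3(1-t^2)},\qquad \eta=tw-\frac S2(1+t^2),\qquad -1<t<1 .$$

On it $\rho:=w-St=\dfrac{2-3St+St^3}{3(1-t^2)}$ is positive. Using $1=\frac32w(1-t^2)+St^3$, one checks that $\gamma$ is an orbit of (2), along which

$$\dot t=\tfrac12(1-t^2)\rho,\qquad \dot\eta=\tfrac12(1+t^2)\rho^2,\qquad \Psi=\rho^2,\qquad\Phi=\rho^3,\qquad q=1 .$$

So $\gamma$ joins the two saddles, is a graph over the whole $\eta$-axis, and has $\inf_\gamma w>0$.

Let $U$ be the region to the right of $\gamma$. It contains the center and $\Sigma$, because $w-w^2=\dot\eta>0$ where $\gamma$ crosses $\eta=0$. Since $\Psi_w=2w$ and $\Phi_w=\frac32(\Psi+w^2+S^2)$, both $\psi$ and $\varphi$ are positive on $U$.

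If $\theta=\pi/2$, take instead $U=\{y<1/3\}$, whose boundary line is invariant. There $0<\varphi<\frac32\psi$, and $\psi\to\infty$ at infinity.

In both cases $q\to1$ at the boundary of $U$ in the disc. By (1), its only critical point in $U$ is the nondegenerate minimum at the center. Hence its other level sets in $U$ are closed curves around the center, and $U=\Omega$. Transversality makes $q$ a coordinate on $\Sigma$. ∎

## 3. Quoted results

**(Q1)** [2] A periodic orbit of a quadratic system surrounds exactly one singular point, which is a focus or a center.

**(Q2)** [1, 15] For $\dot z=\pm iz+Az^2+B|z|^2+D\bar z^2$, the focal values are, up to nonzero constant factors,

$$v_3=\operatorname{Im}(AB),\qquad v_5=\operatorname{Im}\big[(2A+\bar B)(A-2\bar B)\bar BD\big],$$

$$v_7=\operatorname{Im}\big[(|B|^2-|D|^2)(2A+\bar B)\bar B^2D\big].$$

That is, the return map is $r+v_{2j+1}r^{2j+1}+\cdots$ whenever the preceding focal values vanish.

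**(Q3)** ([7, Theorem 2(iii)] and [4, §§2–3], in the form given in [11, §§2–3 and Proposition 4.1].) Put

$$J={}_2F_1(\tfrac16,\tfrac56;1;q)=\sum_{n\ge0}j_nq^n,\qquad J_2=-\sum_{n\ge0}\frac{j_nq^n}{6n-1},$$

$$\mathcal B_p=(1-pq)(1-q)\partial_q^2-\tfrac{1-p}2\partial_q+\tfrac{5p}{36}.$$

Let $Z$ solve $\mathcal B_pZ=\frac5{18}J$ with $Z(0)=Z'(0)=0$. For generic $\theta$, the first integral used in [4] is $h=-\frac23\sqrt{1-pq}$. If $I(h)$ is the first-order variation of $h$ over one turn under a quadratic perturbation, then

$$h\,dI/dh-I\in\operatorname{span}(J,qJ,J_2,Z).$$

Moreover, $Z_*=\frac{12}5(J-J_2-qJ/6)$ satisfies $\mathcal B_pZ_*=\frac5{18}J+(1-p)qJ'$ and $Z_*(0)=Z_*'(0)=0$.

**(Q4)** ([8, Theorem A and Lemma 4.3]; see also [9].) Consider a smooth family of hyperbolic saddles with parameter $\lambda$. Let $\sigma(\lambda)$ be the modulus of the ratio of the stable to the unstable eigenvalue, and suppose $\sigma(\lambda_0)=2$. The Dulac map between smooth transversals to the separatrices, with coordinates vanishing on the separatrices, is

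$$s^{\sigma(\lambda)}\big(A_0(\lambda)+A_1(\lambda)s+R(s,\lambda)\big).$$

Here $A_0>0$ and $A_1$ are smooth. For each $k$ and each multi-index $\beta$, for small $s>0$ and $\lambda$ near $\lambda_0$,

$$|(s\partial_s)^k\partial_\lambda^\beta R|\le Ks^{3/2}.\tag{3}$$

## 4. Counting zeros up to the endpoints

For $0\le p\le1$, let $T$ solve $\mathcal B_pT=qJ'$ with $T(0)=T'(0)=0$. It is analytic in $|q|<1$. Set

$$\mathcal G_p=\operatorname{span}(J,qJ,J_2,T).$$

For $0<p<1$ this is the space in (Q3), since $Z=Z_*-(1-p)T$. Let $N(G)$ be the number of zeros of $G$ in $[0,1)$, with multiplicity.

**Proposition 4.** *Let $0\le p\le1$ and $0\ne G\in\mathcal G_p$. Then $N(G)\le3$. Moreover, as $q\to1^-$:*

1. *if $G$ is bounded, then $N(G)\le2$;*
2. *if $G\to0$, then $N(G)\le1$;*
3. *if $p<1$ and $G=o(\sqrt{1-q})$, then $N(G)=0$.*

For integers $n\ge0$, put $\omega_n=(n-\frac16)(n-\frac56)>0$ and $k_n=j_n/\omega_n>0$. Then $k_{n+1}=j_n/(n+1)^2$ and $k_n\sim cn^{-3}$. The $n$-th Taylor coefficients of $J$, $qJ$ and $J_2$ are $k_n$ times

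$$\omega_n,\qquad n^2,\qquad -\tfrac16(n-\tfrac56),$$

respectively. These three polynomials span the polynomials of degree at most two. Writing $T=\sum k_n\tau_nq^n$, we see that the elements of $\mathcal G_p$ are

$$G=\sum_{n\ge0}k_nf_nq^n,\qquad f_n=Q(n)+\mu\tau_n,\qquad \deg Q\le2,\ \mu\in\mathbb R.\tag{4}$$

Let $\Delta f_n=f_{n+1}-f_n$, and let $(a)_k$ denote the rising factorial.

**Lemma 5.** *For all $n\ge0$ and $p\in[0,1]$ we have $\Delta^3\tau_n>0$. If $p<1$, then $\Delta^3\tau_n\ge cn^{-3/2}$ for large $n$.*

*Proof.* The equation for $T$ gives $\tau_0=\tau_1=0$ and

$$\frac{\omega_{n+1}}{n+2}\tau_{n+2}-2n\tau_{n+1}+(n+1)\tau_n+(1-p)\big[(n-\tfrac12)\tau_{n+1}-(n+1)\tau_n\big]=n(n+1).$$

Since $\omega_{n+1}-(n-1+l)(n+2-l)=\omega_{l-1}$, the operator on the left sends the sequence $\binom nl$, for $l\ge3$, to

$$\frac{\omega_{l-1}}l\binom{n+1}{l-1}+(1-p)(l-\tfrac32)\binom{n+1}l .$$

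Therefore $\tau_n=\sum_{l\ge3}b_l\binom nl$, where

$$b_3=\frac{216}{77},\qquad b_{l+1}=-(1-p)\frac{(l-\frac32)(l+1)}{\omega_l}\,b_l .$$

It follows that

$$\Delta^3\tau_n=\frac{216}{77}\sum_{k=0}^n\binom nk\frac{(3/2)_k(4)_k}{(13/6)_k(17/6)_k}(p-1)^k.\tag{5}$$

We compare this sum with

$$P_n(x)=\sum_{k=0}^n\binom nk\frac{(3/2)_k(4)_k}{(2)_k(3)_k}(-x)^k .$$

Use $(2)_k=(k+1)!$, $(4)_k/(3)_k=1+k/3$, and $\sum_n(n+1)\binom nk\xi^n=(k+1)\xi^k(1-\xi)^{-k-2}$. The binomial series then gives

$$\begin{aligned}\sum_{n\ge0}(n+1)P_n(x)\xi^n&=\frac{1-(1-x/2)\xi}{(1-\xi)^{1/2}\,(1-(1-x)\xi)^{5/2}}\\&=\frac1{(1-(1-x)\xi)^2}\left[1-\Big(\frac{x\xi/2}{1-(1-x/2)\xi}\Big)^2\right]^{-1/2}.\end{aligned}\tag{6}$$

For $0\le x\le1$ the last expression has nonnegative Taylor coefficients. Hence $P_n\ge0$ on $[0,1]$.

Gauss's summation formula and the beta integral give

$$\frac{\Gamma(k+2)\Gamma(k+3)}{\Gamma(k+\frac{13}6)\Gamma(k+\frac{17}6)}={}_2F_1(-\tfrac16,-\tfrac56;k+2;1)=1+\int_0^1t^kW(t)\,dt,$$

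where

$$W(t)=\sum_{l\ge1}\frac{(-1/6)_l(-5/6)_l}{l!\,(l-1)!}\,t(1-t)^{l-1}>0\qquad(0<t<1).$$

So (5) becomes

$$\Delta^3\tau_n=c\Big(P_n(1-p)+\int_0^1P_n((1-p)t)\,W(t)\,dt\Big).$$

This is strictly positive, because $P_n\ge0$ and $P_n(0)=1$.

If $x=1-p>0$, the first expression in (6) is $(1-\xi)^{-1/2}$ times a function analytic on the closed unit disc and positive at $1$. By Darboux's method, $P_n(1-p)\sim cn^{-3/2}$. This gives the lower bound. ∎

*Proof of Proposition 4.* For a nonzero sequence $f$, let $V(f)$ be the number of its initial zero terms plus the number of its sign changes, zeros being skipped. If $\Delta f\not\equiv0$, then $V(f)\le V(\Delta f)+1$. Indeed, between terms of opposite sign there is a difference with the sign of the later term. Also, if $f$ has $m\ge1$ initial zeros, then $\Delta f$ has $m-1$ initial zeros followed by $f_m$.

For $G$ as in (4), Descartes' rule gives

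$$N(G)\le V(f),\qquad\text{and}\qquad N(G)\le V(f)-1\ \text{ if }G(1^-)=0.\tag{7}$$

To see this, induct on the number of sign changes. If there is none, $G$ has no zero in $(0,1)$ and does not tend to $0$. Otherwise choose a non-integer $a$ at a sign change. The series $q^{a+1}(q^{-a}G)'$ has the same order at $0$ and one sign change fewer. Apply Rolle's theorem, using the endpoint $1$ as an extra zero when $G(1^-)=0$.

We may assume $\mu\ge0$. Either $\Delta^3f>0$, or $f$ is a polynomial of degree at most two. Hence $N(G)\le V(f)\le3$.

Suppose $G$ is bounded. The sequence $\Delta^2f$ is nondecreasing. If its limit were not $0$, then $k_nf_n$ would eventually have constant sign and modulus at least $c/n$, and $G$ would be unbounded. So the limit is $0$. If $\mu>0$, then $\Delta^2f<0$ and $V(f)\le2$. If $\mu=0$, then $f$ is affine and $V(f)\le1$. By (7), this proves statements 1 and 2, and also statement 3 when $\mu=0$.

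Finally, let $p<1$, $\mu>0$ and $G(1^-)=0$. By Lemma 5, for large $n$,

$$\Delta^2f_n=-\mu\sum_{m\ge n}\Delta^3\tau_m\le-cn^{-1/2},\qquad\text{so}\qquad k_nf_n\le-cn^{-3/2}.$$

Monotone convergence gives $\sum k_nf_n=0$. Thus

$$G(q)=\sum(-k_nf_n)(1-q^n)\ge c\sqrt{1-q}-K(1-q)$$

near $q=1$, and the hypothesis of statement 3 cannot hold. ∎

## 5. The displacement function

An affine change close to the identity and a time rescaling bring every quadratic field near $X$ to the form

$$X_\lambda:\quad\dot z=(\nu_1-i)z+(4+\nu_3+i\nu_2)z^2+2|z|^2+(2+\nu_4)e^{2i\theta}\bar z^2,$$

with $\lambda=(\theta,\nu)$ near $\lambda_0=(\theta_0,0)$. To do this, translate the singular point, normalize the linear part, and multiply $z$ by a complex constant. Put

$$\varepsilon(\lambda)=(\nu_1,\ \nu_2,\ \nu_3\sin2\theta,\ \nu_4\sin2\theta).$$

If $\varepsilon=0$, the origin is a center, since either $\nu=0$ or the field is reversible under $z\mapsto-\bar z$.

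For $X_\lambda$ we use the function $q$ of $X_\theta$, together with

$$E=-p^{-1}\log(1-pq),$$

where $E=q$ if $p=0$. Follow the orbit of the point $q\in\Sigma$ forward and backward until it meets the opposite ray. Let $E_+(q,\lambda)$ and $E_-(q,\lambda)$ be the values of $E$ at these two points.

If $\theta_0=\pi/2$, we consider these maps only on an arbitrary fixed interval $0<q\le q_1<1$.

If $\theta_0\ne\pi/2$, they are defined on **all** of $\Sigma$ for $\lambda$ near $\lambda_0$. For bounded initial points this follows from continuous dependence, using polar coordinates at the origin. Near infinity they are the Dulac maps of the two saddles, because the equator stays invariant. The arrival points lie on a segment from the origin to a point slightly beyond $\gamma$. By (1) and (2), this segment is transverse to the flow and $E$ is a coordinate on it.

Define

$$d=E_+-E_-,\qquad g=\log(E_+'/E_-'),$$

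where primes denote $q$-derivatives. A periodic orbit around the origin crosses $\Sigma$, and it meets a transverse segment at most once. So these orbits correspond to the zeros of $d$, with the same multiplicities. Since $d(0)=0$, Rolle's theorem shows that

$$d\text{ has at most as many zeros in }q>0\text{ as }g.\tag{8}$$

Let $r=\sqrt q$. The functions $E_\pm$ are analytic in $(r,\lambda)$ and vanish to exactly second order at $r=0$. Hence $g$ is analytic in $(r,\lambda)$, also at $r=0$.

The next two lemmas use standard techniques of finite cyclicity theory [12]: division in the Bautin ideal and comparison of the derivatives of Dulac maps.

**Lemma 6.** *On every interval $0\le q\le q_1<1$, for $\lambda$ near $\lambda_0$,*

$$g=\sum_{j=1}^4\varepsilon_j\,r^{2j-2}u_j(r,\lambda),$$

*with $u_j$ analytic and $u_j(0,\lambda_0)\ne0$. The functions $G_j=\sqrt{1-pq}\;r^{2j-2}u_j|_{\nu=0}$ form a basis of $\mathcal G_p$.*

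*Proof.* Let $g^{(j)}$ be $g$ with $\nu_1,\dots,\nu_j$ set to zero, so that $g^{(0)}=g$ and $g^{(4)}=0$. The difference $g^{(j-1)}-g^{(j)}$ vanishes when $\nu_j=0$. For $j=3,4$ it also vanishes when $\sin2\theta=0$. It is therefore divisible by $\varepsilon_j$.

The return map $\mathcal P$ satisfies $E_+=E_-\circ\mathcal P$. Hence $g|_{r=0}=4\pi\nu_1$. If $\mathcal P=r+vr^{2j+1}+\cdots$ with $j\ge1$, then $g=(2j+2)vr^{2j}+\cdots$. By (Q2), the successive focal values are nonvanishing multiples of $\varepsilon_2,\varepsilon_3,\varepsilon_4$. This proves the first assertion and the linear independence of the $G_j$.

For generic $\theta$ we have $dE/dh=-2/(ph)$. So at $\nu=0$,

$$\partial_{\nu_j}d=-\frac{2I}{ph},\qquad \partial_{\nu_j}g=\frac{d}{dE}\,\partial_{\nu_j}d=\frac{h\,dI/dh-I}{h},$$

where $I$ is the corresponding Melnikov function. By (Q3), $G_j\in\mathcal G_p$.

In (4), $Q$ and $\mu$ are fixed linear functions of the first four Taylor coefficients, and each $\tau_n$ is a polynomial in $p$. The Taylor coefficients of $G_j$ in $r$ are continuous in $\theta$. Passing to the limit gives $G_j\in\mathcal G_p$ for $\theta=0,\pi/2$ as well. ∎

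**Lemma 7.** *Let $\theta_0\neq\pi/2$. For small $s=\sqrt{1-q}$ and $\lambda$ near $\lambda_0$,*

$$g=c_0(\lambda)\log s+c_1(\lambda)+c_2(\lambda)s+R(s,\lambda),$$

$$|c_i|\le K|\varepsilon|,\qquad |(s\partial_s)^kR|\le K|\varepsilon|s^{3/2}\ \ (k\le2),\qquad|\partial_sd|\le K|\varepsilon| .$$

*Proof.* By Lemma 3, (Q4) applies to the forward map, and to the backward map after time reversal. Thus

$$E_\pm=E_\pm|_{s=0}-s^{\sigma_\pm}(A_{0,\pm}+A_{1,\pm}s+R_\pm).$$

Differentiating and taking logarithms gives

$$\log(-\partial_sE_\pm)=(\sigma_\pm-1)\log s+a_\pm+b_\pm s+\widetilde R_\pm ,$$

with smooth coefficients and with $\widetilde R_\pm$ satisfying (3). Subtraction gives the expansion of $g$.

When $\varepsilon=0$, the function $g$ vanishes near the center, hence everywhere by analyticity. Then $c_0,c_1,c_2$ and $R$ all vanish.

Any $C^2$ function $F$ on a small box about $\lambda_0$ that vanishes on $\{\varepsilon=0\}$ satisfies $|F|\le K\|F\|_{C^2}|\varepsilon|$. For generic $\theta_0$ this is the mean value theorem. For $\theta_0=0$, setting $\nu_1=\nu_2=0$ changes $F$ by at most $K\|F\|_{C^1}(|\nu_1|+|\nu_2|)$. The restriction vanishes for $\theta=0$ and for $\nu_3=\nu_4=0$, so it is bounded by $K\|F\|_{C^2}|\theta|(|\nu_3|+|\nu_4|)$.

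Applying this to $c_i$, and to $(s\partial_s)^kR$ at fixed $s$, proves the first two estimates. Finally,

$$|\partial_sd|\le|g|\max_\pm|\partial_sE_\pm|\le K|\varepsilon|\,|\log s|\,s^{1/2}.\qquad∎$$

## 6. Proof of Theorem 1

### 6.1. The function $d$ has at most three zeros

If $\varepsilon=0$, then $d\equiv0$ and it yields no limit cycle. Suppose that $\lambda_n\to\lambda_0$, that $\delta_n=|\varepsilon(\lambda_n)|>0$, and that each $d_n=d(\cdot,\lambda_n)$ has at least four zeros in $q>0$.

Pass to a subsequence with $\varepsilon(\lambda_n)/\delta_n\to e$. Put $F_n=g(\cdot,\lambda_n)/\delta_n$ and $G=\sum e_jG_j\ne0$. By Lemma 6,

$$F_n\to\frac G{\sqrt{1-pq}},\qquad \frac{d_n}{\delta_n}\to M_e(q):=\int_0^q\frac{G(t)\,dt}{(1-pt)^{3/2}}.\tag{9}$$

The convergence is uniform on complex neighborhoods of compact subintervals of $0\le r<1$. We count the zeros of $F_n$ for large $n$ in three regions.

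*Near the center.* Let $e_{k+1}$ be the first nonzero component of $e$. Then $G$ has a zero of order $k$ at $q=0$, and

$$F_n=\sum_{j\le k}e_{j,n}r^{2j-2}u_j(r,\lambda_n)+r^{2k}\tilde u_n(r),$$

where $\tilde u_n$ converges to an analytic function not vanishing at $0$. If $k\ge1$, divide by $u_1$, differentiate, and divide by $r$. This gives an expression of the same form with $k-1$ in place of $k$. After $k$ steps there is no zero near $0$. By Rolle's theorem, $F_n$ has at most $k$ zeros in a fixed interval $0<r<r_0$.

*In the interior.* By Hurwitz's theorem, on a fixed compact subinterval of $(0,1)$ the function $F_n$ has at most as many zeros as $G$ has in $(0,1)$. Together with the previous step, this bounds the zeros of $F_n$ in any fixed $(0,q_1]$ by $N(G)\le3$. For $\theta_0=\pi/2$ this already contradicts (8).

*Near the polycycle.* Let $\theta_0\ne\pi/2$. By Lemma 7 we may assume that $c_{i,n}=c_i(\lambda_n)/\delta_n$ converges to $\bar c_i$. Then

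$$\frac G{\sqrt{1-pq}}=\bar c_0\log s+\bar c_1+\bar c_2s+O(s^{3/2}).$$

Suppose first that some $\bar c_i$ is nonzero, and let $m$ be the least such index. Proposition 4 gives $N(G)\le3-m$. With $\mathcal D=s\partial_s$ we have, uniformly in $n$,

$$\begin{aligned}F_n/\log s&=c_{0,n}+O(1/|\log s|),\\ (\log s)^2\,\mathcal D(F_n/\log s)&=-c_{1,n}+O(s|\log s|),\\ s^{-1}\mathcal D^2F_n&=c_{2,n}+O(s^{1/2}).\end{aligned}$$

The line containing $c_{m,n}$ has no zero in a fixed interval $0<s<s_0$. By Rolle's theorem, $F_n$ has at most $m$ zeros there. So $F_n$ has at most $N(G)+m\le3$ zeros in $(0,1)$, contradicting (8).

If all $\bar c_i$ vanish, Proposition 4 gives $N(G)=0$. Say $G>0$ on $[0,1)$, so that $M_e$ is positive and increasing on $(0,1)$. With $K$ from Lemma 7, choose a small $s_1$ such that $2Ks_1<M_e(q_1)$, where $q_1=1-s_1^2$.

For large $n$ we have $F_n>0$ on $[0,q_1]$, hence $d_n>0$ on $(0,q_1]$. Also $d_n(q_1)>K\delta_ns_1$ by (9). Since $|\partial_sd_n|\le K\delta_n$, the function $d_n$ stays positive on $[q_1,1)$. This is again a contradiction.

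### 6.2. Upper bounds

Let $\theta_0\ne\pi/2$. By §6.1, at most three limit cycles surround the origin.

The quadratic parts $w\eta$ and $2\eta^2-w^2$ in (2) have no common nonzero root. Hence every finite singular point of a nearby field is close to a singular point of $X$.

By Lemma 3, a periodic orbit in a small neighborhood of $\overline\Omega$ lies in a fixed half-plane $w>w_0>0$, where the perturbed center is the only singular point. The orbit therefore surrounds that point. This proves the upper bounds in (b).

If $X$ is generic, the only other singular point of a nearby field is a node. By (Q1), every limit cycle surrounds the perturbed center. This proves (a).

Let $\theta_0=\pi/2$. Every compact subset of $\Omega$ is interior to a disc $\Omega\cap\{q\le q_1\}$, in which the perturbed center is the only singular point. So §6.1 gives the upper bound in (c).

### 6.3. Lower bounds

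Given $0<t_1<t_2<t_3<1$, choose a unit vector $e$ with $M_e(t_i)=0$ for $i=1,2,3$. Since $M_e(0)=0$ and $N(G)\le3$, Rolle's theorem shows that these zeros are simple.

Choose $\lambda_n\to\lambda_0$ with $\theta_n=\theta_0-1/n$ and $\varepsilon(\lambda_n)=e/n^2$. This is possible because $|\sin2\theta_n|\ge c/n$ for large $n$. By (9), $X_{\lambda_n}$ has three hyperbolic limit cycles converging to the orbits $q=t_i$.

The orbit $q=t$ converges in the Hausdorff metric to the center as $t\to0$, and to $\Gamma$ as $t\to1$. A diagonal choice therefore realizes any $0\le t_1\le t_2\le t_3\le1$. This proves the lower bounds in (b) and (c), and the last assertion of (b).

### 6.4. Four limit cycles near $X_{\pi/2}$

We use Shi's construction [13], along a family tending to $-X_{\pi/2}$ as $\delta\to0^+$:

$$\dot x=-y-x^2+5\delta xy+\delta y^2,\qquad \dot y=x\ell,\qquad \ell=1+\delta x+(5\delta-3)y .$$

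Fix a small $\delta>0$. On the line $\ell=0$,

$$\dot\ell=\delta\big[-\tfrac13-x^2+O(\delta)(1+x^2)\big]\le-c(1+x^2).$$

So orbits enter the half-plane $H=\{\ell<0\}$ and remain there. Its only finite singular point is $(0,1/\delta)$, a source with trace $5$ and determinant $3/\delta-6$.

The singular points at infinity are given by the roots $u=y/x$ of

$$\delta+(5\delta-2)u-5\delta u^2-\delta u^3 .$$

This polynomial is strictly decreasing, with root $\delta/2+O(\delta^2)$. Of the two antipodal singular points, only the one with $x>0$ lies in $\overline H$. Its eigenvalues are $-2+O(\delta)$ along the equator and $1+O(\delta)$ transversally. Its stable separatrices thus lie on the equator and leave $\overline H$ in backward time.

Hence the $\omega$-limit set of an orbit entering $H$ contains no singular point. By the Poincaré–Bendixson theorem and analyticity, it is a limit cycle. Every condition used is open, so all nearby quadratic fields also have a limit cycle in $H$.

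At the origin, in the coordinate $x+iy$, the coefficients in (Q2) are

$$A=2\bar B=-1+\delta-i\delta,\qquad 2D=1-3\delta+3i\delta .$$

Thus $v_3=v_5=0$. Also $v_7\ne0$, since

$$|B|^2-|D|^2=\delta+O(\delta^2),\qquad 16\operatorname{Im}(\bar B^3D)=-6\delta+O(\delta^2).$$

After time reversal, the field therefore has the form $X_\lambda$ with $\varepsilon_1=\varepsilon_2=\varepsilon_3=0\ne\varepsilon_4$. Vary $\nu_3,\nu_2,\nu_1$ in turn by successively smaller amounts, reversing the stability of the origin each time. This creates three small limit cycles in addition to the one in $H$, and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

These reversible fields are close to $X_0$, so Theorem 1(b) gives the upper bound.

By §6.3, there is an open ball of vectors $e$ on whose closure $M_e$ has three simple zeros in a fixed compact subinterval of $(0,1)$. For $e$ in this ball and small $t>0$, set

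$$(a,b)=(4+te_3,\ 2+te_4).$$

These points fill a nonempty open set. Perturb the corresponding field by taking $\theta\to0^+$ and $(\nu_1,\nu_2)=t\sin2\theta\,(e_1,e_2)$. Then $\varepsilon=t\sin2\theta\;e$. By (9), for small $t$ and $\theta$ there are three limit cycles in a fixed compact part of the period annulus. ∎
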